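\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\calM}{{\mathcal M}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\DeclareMathOperator{\RH}{RH}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\title[Balancing for tropical stable maps to a curve]{Balancing tropical moduli
  spaces of stable maps to a curve by Dehn twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

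\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Gathmann, Markwig, and Ochse that the
  rational stable maps to a smooth tropical curve, weighted by lattice indices
  and local Hurwitz numbers, form a balanced polyhedral complex of the expected
  dimension. The essential case of the balancing condition is obtained by
  lifting the lantern relation among Dehn twists to branched covers. The proof
  needs neither tropical intersection theory nor algebraic moduli spaces.
\end{abstract}

\maketitle

\section{Introduction} \label{sec-intro}

Since Mikhalkin's correspondence theorem \cite{Mik05}, many counts of algebraic
curves have been carried out tropically. To interpret such counts as
intersection numbers, one needs moduli spaces of tropical maps that satisfy the
balancing condition. For rational curves in $\RR^r$ of degree $\Sigma$ with $n$
contracted ends, these are the fans $\calM_{0,n}(\RR^r,\Sigma)$ of
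\cite{GKM09}.

If the target is a smooth tropical curve $L\subset\RR^r$, the maps in question
are tropical covers. Their enumeration recovers Hurwitz numbers
\cite{CJM10,BBM11}, and they are parametrized by abstract polyhedral complexes
\cite{BM15,CMR16}. Gathmann, Markwig, and Ochse \cite{GMO17} (see also
\cite{Och13}) consider the locus
$\calM_{0,n}(L,\Sigma)\subset\calM_{0,n}(\RR^r,\Sigma)$ of covers satisfying
the Riemann-Hurwitz condition. They give each maximal cell the product of a
lattice index and of local Hurwitz numbers as its weight.

Balancing then amounts to linear relations among these products. For example,
let $L$ be a tropical line in the plane. Take an end $x_1$ of weight $3$ along
its first ray, ends $x_2,x_3$ of weights $2,1$ along the second, and ends
$x_4,x_5,x_6$ of weight $1$ along the third. The moduli space is a fan with
seven rays, and in the notation of subsection \ref{subsec-moduli} its balancing
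condition reads
\[
  \sum_{c=4}^6\big(v_{\{1,3,c\}}+2v_{\{3,c\}}\big)\;+\;2v_{\{2,3\}}\;+\;
  \big(v_{\{4,5\}}+v_{\{4,6\}}+v_{\{5,6\}}\big)=0 .
\]
The three groups of terms come from moving a $3$-valent vertex along the three
rays of $L$. We will see that each group is a sum over the same six branched
covers of a sphere with three holes, and that the groups cancel because the
loops around the holes have trivial product. This leads to a new proof of the
main result of \cite{GMO17}:

\begin{theorem} \label{thm-main}
  For every smooth rational tropical curve $L\subset\RR^r$ and every degree
  $\Sigma$ of tropical stable maps to $L$, the cells and weights of definitions
  \ref{def-space} and \ref{def-weights} make $\calM_{0,n}(L,\Sigma)$ a balanced
  weighted polyhedral subcomplex of $\calM_{0,n}(\RR^r,\Sigma)$. It has pure
  dimension
  \[
    D:=|\Sigma|-\deg(\Sigma)\cdot\sum_{W\in L}(\val(W)-2)-2 .
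  \]
\end{theorem}

The proof in \cite{GMO17} has two parts. In dimension $1$, boundary points of
$\overline M_{0,4}$ are pulled back to a stack of algebraic stable maps, and
their multiplicities are found by deformation theory, explicit families, and a
WDVV equation. Higher dimensions rest on the recursive gluing theory of
\cite{GO17}, with its partially open varieties, quotients, and pull-backs of
diagonals. We replace the first part by the additivity of twisting numbers on
an annulus (lemma \ref{lem-twist}). We replace the second by one determinant
(lemma \ref{lem-lattice}), after which the balancing condition can be checked
directly in any dimension. Beyond elementary surface topology and the
construction of $\calM_{0,n}(\RR^r,\Sigma)$, we use two textbook results:
Riemann's existence theorem, and the formula for pushing a point along a simple
loop.

Several ingredients come from earlier work. The list of local resolutions and
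the treatment of a contracted end follow \cite{GMO17}. Versions of our
dimension count and of our determinant appear in the study of the tropical
branch map \cite{CJM10,BM15}, and lemma \ref{lem-count} is an instance of the
cutting and pasting of covers used in \cite{BBM11}. The lifting of powers of
Dehn twists is familiar from Thurston's theory of rational maps (see
\cite[section 3]{Pil07}), and Ramadas \cite{Ram24} has identified the resulting
linear maps with branches of tropical Hurwitz correspondences. What we add is
that summing these lifts over all covers, as in the transfer map of group
theory, yields the balancing condition. Related balancing statements have been
proved by Robayo Bargans \cite{Rob25} for admissible covers of a varying
target, using Li's degeneration formula, and combinatorially by Vargas
\cite{Var26} for certain morphisms from graphs of higher genus to trees.

Section \ref{sec-prelim} fixes the notation and recalls the relation among Dehn
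twists that we need. In section \ref{sec-complex} we describe the cells of
$\calM_{0,n}(L,\Sigma)$, prove the dimension statement, and remove the lattice
indices from the weights. Section \ref{sec-local} establishes the local
relation at a vertex (theorem \ref{thm-local}) and deduces theorem
\ref{thm-main}.

\section{Preliminaries} \label{sec-prelim}

\subsection{Background on tropical varieties and Dehn twists}

For a rational polyhedron $\sigma$, let $\Lin\sigma$ be the linear space
parallel to it, and $\Lambda_\sigma$ the lattice of integer vectors in
$\Lin\sigma$. If $\tau$ is a facet of $\sigma$, let $u_{\sigma/\tau}$ be the
generator of $\Lambda_\sigma/\Lambda_\tau$ pointing into $\sigma$. A
pure-dimensional polyhedral complex with integer weights $\omega(\sigma)$
(possibly zero) on its maximal cells is \emph{balanced} if
$\sum_{\sigma>\tau}\omega(\sigma)\,u_{\sigma/\tau}$ vanishes modulo $\Lin\tau$
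for every cell $\tau$ of codimension $1$.

\begin{notation}[Smooth curves]
  Throughout, $L\subset\RR^r$ is a smooth rational tropical curve. So $L$ is a
  tree with all weights $1$, and at each vertex $W$ the primitive outgoing
  directions $\xi_0,\dots,\xi_q$ consist of a part $\xi_1,\dots,\xi_q$ of a
  lattice basis together with $\xi_0=-\xi_1-\cdots-\xi_q$. Points of valence
  $2$ do not count as vertices. Hence $q\ge2$, and no two of the $\xi_s$ are
  parallel. On each edge of $L$ we fix an affine coordinate measuring lattice
  length.
\end{notation}

\begin{construction}[Point pushing] \label{con-push}
  Let $S$ be a compact oriented surface of genus $0$ with boundary circles
  $B_0,\dots,B_q$, where $q\ge2$, and let $b$ be an interior point. The group
  $\Mod(S,b)$ consists of the homeomorphisms of $S$ fixing
  $\partial S\cup\{b\}$ pointwise, up to isotopy relative to this set. The
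  \emph{Dehn twist} $T_\gamma$ about a simple closed curve $\gamma$ is given by
  $(\theta,y)\mapsto(\theta+y,y)$ on a positively oriented neighborhood
  $\RR/\ZZ\times[0,1]$ of $\gamma$, and by the identity elsewhere.

  Dragging $b$ along loops defines a homomorphism $\pi_1(S,b)\to\Mod(S,b)$.
  With suitable conventions for products and sides, it sends a simple loop to
  $T_\gamma T_\delta^{-1}$, where $\gamma$ and $\delta$ are obtained by moving
  the loop off itself to the left and to the right
  \cite[theorem 4.6 and fact 4.7]{FM12}.

  Apply this to the standard simple loops around $B_0,\dots,B_q$, whose product
  is trivial. The loop around $B_s$ gives two curves $\gamma_s$ and $\delta_s$.
  Here $\gamma_s$ and $B_s$ bound an annulus $A_s$ containing $b$, whereas
  $\delta_s$ and $B_s$ bound an annulus not containing $b$. Every homomorphism
  $\Phi$ from $\Mod(S,b)$ to an abelian group therefore satisfies
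  \begin{equation} \label{eq-lantern}
    \sum_{s=0}^q\big(\Phi(T_{\gamma_s})-\Phi(T_{\delta_s})\big)=0 .
  \end{equation}
  This equation is independent of the conventions. For $q=2$ it is a form of
  the lantern relation.
\end{construction}

\subsection{Tropical moduli spaces of stable maps} \label{subsec-moduli}

A \emph{rational tropical stable map} $h:\Gamma\to\RR^r$ is defined on a metric
tree $\Gamma$ with unbounded ends $x_1,\dots,x_N$, all of whose vertices $V$
have valence $N_V\ge3$. It is continuous and affine with an integer direction
vector on each edge, and the outgoing directions at each vertex add up to zero.
Ends count as edges. The \emph{weight} $w_e$ of an edge $e$ is the lattice
length of its direction, and $e$ is \emph{contracted} if $w_e=0$. The
\emph{degree} $\Sigma$ lists the directions of the $N=|\Sigma|$ ends, of which
exactly the first $n$ are contracted.

Index the coordinates of $\RR^{\binom N2}$ by pairs of ends. For a set $I$ of
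ends, let $v_I$ have coordinate $1$ at the pairs with exactly one member in
$I$, and $0$ at all others. Let $Q_N$ be the quotient of $\RR^{\binom N2}$ by
the span of the $v_I$ with $|I|=1$; we also write $v_I$ for the class in $Q_N$.
For an edge $e$ set $v_e=v_I$, where $I$ is the set of ends on one side of $e$.
The fan $\calM_{0,n}(\RR^r,\Sigma)$ is embedded in $Q_N\times\RR^r$ by sending
a map whose bounded edges have lengths $\ell_e$ to
\[
  \Big(\sum_e\ell_e\,v_e\,,\;p\Big),\qquad\text{where}\quad
  p=\begin{cases}
      h(x_1) & \text{if } n\ge1,\\
      \frac1{N-2}\sum_V(N_V-2)\,h(V) & \text{if } n=0
    \end{cases}
\]
(see \cite{GKM09}, and \cite[construction 1.2.21]{Och13} for the barycenter
used if $n=0$). As in \cite[section 2.2]{GMO17}, a tangent vector to a cone is
integer if it changes the lengths of all bounded edges and the position of one
vertex, and hence of all vertices, at integer rates.

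Let $F$ be the set of edges at a vertex. For $A\subset F$ we write $v_A$ for
the vector $v_I$ of the set $I$ of ends lying behind the edges in $A$. For each
$k\in F$ we have
\begin{equation} \label{eq-split}
  \sum_{i\in F\setminus\{k\}}\big(v_{\{k,i\}}-v_i\big)=(|F|-3)\,v_k .
\end{equation}
Indeed, at a pair of ends behind two different edges, the left side has
coordinate $(|F|-2)-1$ if one of these edges is $k$, and $2-2$ otherwise. At a
pair behind the same edge all terms vanish.

\section{The polyhedral complex
  \texorpdfstring{$\calM_{0,n}(L,\Sigma)$}{M 0,n(L,Sigma)} and its weights}
  \label{sec-complex}

\subsection{Cells and their dimensions}

Let $h:\Gamma\to\RR^r$ be a stable map with image in $L$. As no two edges at a
vertex of $L$ are parallel, the interior of a non-contracted edge of $\Gamma$
maps into an open edge of $L$. At a vertex $V$ of $\Gamma$, the total weight of
the edges leaving in a given direction of $L$ is the same number $d_V$ for all
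directions, since the only linear relation among these directions is that their
sum is zero. So the weighted number of preimages of a general point of $L$ is a
constant $\deg(\Sigma)$, and $\sum_{h(V)=W}d_V=\deg(\Sigma)$ for each vertex
$W$ of $L$.

\begin{definition}[The space $\calM_{0,n}(L,\Sigma)$] \label{def-space}
  For a vertex $V$ with $n_V$ adjacent contracted edges, set
  \[
    \rho(V)=N_V-2-d_V\cdot(\val(h(V))-2)
    \qquad\text{and}\qquad
    \RH(V)=\rho(V)-n_V .
  \]
  The \emph{combinatorial type} $\alpha$ of $h$ records the marked tree, the
  directions of its edges, and for each $V$ the vertex or open edge of $L$
  containing $h(V)$. Let $\calM(\alpha)$ be the set of maps of type $\alpha$.
  The \emph{cells} of $\calM_{0,n}(L,\Sigma)$ are the closures of those
  $\calM(\alpha)$ that satisfy the \emph{Riemann-Hurwitz condition}:
  $\RH(V)\ge0$ for all $V$ with $d_V>0$.
\end{definition}

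\begin{remark}[Vertices of local degree $0$]
  In \cite{GMO17} the inequality is written for all vertices. A vertex with
  $d_V=0$ has $\RH(V)=-2$, but it has to be admitted. Otherwise one of the
  three maximal cones would be missing for $L=\RR$ and $\Sigma=(0,0,1,-1)$, and
  balancing would fail. The proof in \cite[section 4]{GMO17} admits these
  vertices too, as it uses all three resolutions of any $4$-valent vertex over
  an edge.
\end{remark}

\begin{notation}[Clusters]
  A vertex of $\Gamma$ is \emph{pinned} if it maps to a vertex of $L$, and
  \emph{free} otherwise. A \emph{cluster} is a maximal set of vertices
  connected by contracted edges. Its vertices have the same image, so it is
  pinned or free as a whole.

  If $V$ is free or $d_V=0$, then $\rho(V)=N_V-2\ge1$. Otherwise the
  Riemann-Hurwitz condition gives $\rho(V)\ge n_V\ge0$. We call $V$
  \emph{rigid} if $\rho(V)=0$. A rigid vertex is thus pinned and has no
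  contracted edges, so it is a cluster by itself.
\end{notation}

\begin{lemma}[Coordinates on the cells] \label{lem-cells}
  The cells of $\calM_{0,n}(L,\Sigma)$ form a polyhedral complex. On each cell,
  the positions of the free clusters on their edges of $L$ and the lengths of
  the contracted bounded edges are a system of affine coordinates.
\end{lemma}

\begin{proof}
  These numbers determine the map, since the length of a non-contracted bounded
  edge $e$ is the difference of the positions of its vertices divided by $w_e$.
  They are subject only to finitely many strict linear inequalities: all
  lengths must be positive, and the free clusters must stay in their open
  edges. So $\calM(\alpha)$ is a relatively open polyhedron.

  On an open face of its closure some inequalities become equalities, so that
  edges shrink to points or free vertices become pinned. The face consists of
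  all maps of the resulting type, and we only have to check that this type
  satisfies the Riemann-Hurwitz condition. Each of its vertices $V$ is the
  limit of a subtree $\Gamma_V$, and $N_V-2=\sum_{V'\in\Gamma_V}(N_{V'}-2)$. If
  $V$ is free, then so are all $V'$. If $V$ is pinned, then $d_V$ is the sum of
  the $d_{V'}$ over the pinned $V'\in\Gamma_V$: both numbers are the degree
  with which $\Gamma_V$ and its adjacent edges cover a neighborhood of $h(V)$.
  In both cases
  \begin{equation} \label{eq-additive}
    \rho(V)=\sum_{V'\in\Gamma_V}\rho(V') .
  \end{equation}
  Hence $\RH(V)=\sum_{V'}\RH(V')+2k$, where $k$ is the number of contracted
  edges joining two vertices of $\Gamma_V$. If $d_V>0$, choose a root of
  $\Gamma_V$ of positive local degree. The only negative terms in the sum are
  $\RH(V')=-2$ for $d_{V'}=0$, and each such $V'$ has its own contracted edge
  leading towards the root. Thus $\RH(V)\ge0$.
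\end{proof}

\begin{lemma}[Dimension] \label{lem-dim}
  The complex $\calM_{0,n}(L,\Sigma)$ has pure dimension $D$, and the
  codimension of a cell is
  \begin{equation} \label{eq-codim}
    \sum_{V\text{ not rigid}}(\rho(V)-1)\;+\;
    \#\{\text{pinned clusters that are not a rigid vertex}\} .
  \end{equation}
  In particular, a cell is maximal if and only if all pinned vertices are rigid
  and all free vertices are $3$-valent.
\end{lemma}

\begin{proof}
  By lemma \ref{lem-cells}, a cluster of $k$ vertices gives $k$ coordinates if
  it is free, and $k-1$ if it is pinned. So the dimension of a cell is the
  number of vertices minus the number of pinned clusters. Moreover,
  $\sum_V(N_V-2)=N-2$ and $\sum_{h(V)=W}d_V=\deg(\Sigma)$ imply
  $\sum_V\rho(V)=D$. Hence \eqref{eq-codim} equals $D$ minus the dimension. All
  its terms are non-negative. If one of them is positive, one of the following
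  small deformations exhibits the cell as a proper face of another cell.
  \begin{enumerate}
  \item If a free vertex has valence at least $4$, split off two of its edges
    by a short new edge. If this edge is not contracted, the two parts of the
    cluster move apart accordingly.
  \item If a pinned cluster has a contracted edge, bounded or not, choose a
    direction $\xi_s$. At each of its vertices with $d_V>0$ choose an edge in
    this direction, and slide the contracted edges together a short distance
    along it. Use the same distance in $L$ everywhere, and move the vertices
    with $d_V=0$ along.
  \item If a pinned vertex has $n_V=0$ and $\RH(V)>0$, then
    $N_V>d_V(q-1)+2\ge q+1$, where $q+1=\val(h(V))$. So two of its edges point
    in the same direction. Merge them along a short initial segment, adding
    their weights.
  \end{enumerate}
  At the vertices that remain pinned, $\RH$ is unchanged in (1) and (2), and
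  drops by $1$ at the chosen vertex in (3). At free vertices the
  Riemann-Hurwitz condition always holds. So all three deformations stay in
  $\calM_{0,n}(L,\Sigma)$.
\end{proof}

\subsection{The weights}

\begin{definition}[Weights of maximal cells] \label{def-weights}
  Let $V$ be a rigid vertex over a $(q+1)$-valent vertex of $L$, and fix
  distinct points $P_0,\dots,P_q\in\PP^1$. The \emph{Hurwitz number} $H(V)$
  counts, up to isomorphism, the maps $\pi:\PP^1\to\PP^1$ with distinct marked
  points $y_i$, one for each edge $i$ at $V$, such that
  $\pi^*P_s=\sum w_i\,y_i$ for all $s$, the sum running over the edges in
  direction $\xi_s$. These maps have no further ramification since $\RH(V)=0$,
  and no automorphisms since $N_V\ge3$.

  Now let $\sigma$ be a maximal cell. Each bounded edge $e$, with its vertices
  $V,V'$ suitably ordered, gives an equation
  \[
    t_{V'}-t_V-w_e\,\ell_e=0 .
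  \]
  Here $t_V$ is the position of $h(V)$ on the edge of $L$ containing $h(e)$,
  which is a constant if $V$ is pinned. Let $G$ be the matrix of the linear
  parts of these equations, with a column for each $\ell_e$ and for each $t_V$
  with $V$ free. The \emph{weight} of $\sigma$ is
  \[
    \omega(\sigma)=\gcd(\text{maximal minors of }G)\cdot
      \prod_{V\text{ rigid}}H(V) .
  \]
\end{definition}

These are the gluing weights of \cite[section 3.2]{GMO17}. There the bounded
edges are cut in two and the ends are given lengths. This repeats the columns
for the $\ell_e$ and adds zero columns, which does not affect the greatest
common divisor.

It is easier to work with a different lattice. For any cell $\sigma$, let
$\Lambda'_\sigma\subset\Lin\sigma$ consist of the vectors that are integer in
the coordinates of lemma \ref{lem-cells}. It contains $\Lambda_\sigma$ with
finite index. On a face $\tau$, these coordinates restrict to constants or to
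coordinates of $\tau$, and all coordinates of $\tau$ arise in this way. So
$\Lambda'_\tau=\Lambda'_\sigma\cap\Lin\tau$. If $\tau$ is a facet, let
$u'_{\sigma/\tau}$ be the generator of $\Lambda'_\sigma/\Lambda'_\tau$ pointing
into $\sigma$. Finally, for any cell $\sigma$ set
\[
  \mu(\sigma)=\prod_{V\text{ rigid}}H(V)\;\cdot
    \prod_{e\text{ bounded},\;w_e>0}w_e .
\]

\begin{lemma}[Change of lattice] \label{lem-lattice}
  The weights $\omega$ are balanced at a cell $\tau$ of codimension $1$ if and
  only if $\sum_{\sigma>\tau}\mu(\sigma)\,u'_{\sigma/\tau}$ vanishes modulo
  $\Lin\tau$.
\end{lemma}

\begin{proof}
  Let $\sigma$ be maximal. The integer kernel of $G$ is $\Lambda_\sigma$.
  Choose a vertex in each free cluster, and let $P$ be the projection onto the
  $D$ variables given by the $t_V$ of these vertices and the $\ell_e$ of the
  contracted bounded edges. The square matrix $\binom GP$ is triangular in a
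  suitable order. First, the rows of $P$ determine these $D$ variables. Next,
  the rows of the contracted edges determine the other $t_V$ one at a time,
  with diagonal entries $\pm1$. Finally, the remaining rows determine the
  remaining $\ell_e$, with diagonal entries $-w_e$. So the middle group in the
  exact sequence
  \[
    0\longrightarrow\ZZ^D/P(\ker G)\longrightarrow\coker\tbinom GP
     \longrightarrow\coker G\longrightarrow0
  \]
  has order $\prod w_e$, taken over the non-contracted bounded edges. The first
  group is $\Lambda'_\sigma/\Lambda_\sigma$, and the order of the last one is
  the greatest common divisor of the maximal minors of $G$. Hence
  $\mu(\sigma)=\omega(\sigma)\,[\Lambda'_\sigma:\Lambda_\sigma]$, and
  \[
    \omega(\sigma)\,u_{\sigma/\tau}
    =\omega(\sigma)\,
     \frac{[\Lambda'_\sigma:\Lambda_\sigma]}{[\Lambda'_\tau:\Lambda_\tau]}\,
     u'_{\sigma/\tau}
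    =\frac{\mu(\sigma)\,u'_{\sigma/\tau}}{[\Lambda'_\tau:\Lambda_\tau]} .
  \]
  The last denominator does not depend on $\sigma$.
\end{proof}

\section{One-dimensional local moduli spaces and the balancing condition}
  \label{sec-local}

Until the end of the proof of theorem \ref{thm-local}, we fix a pinned vertex
$V$ with $\rho(V)=1$ of a map in $\calM_{0,n}(L,\Sigma)$. Let $F$ be its set of
edges, and let $\xi_0,\dots,\xi_q$ be the directions of $L$ at $W=h(V)$.

\begin{construction}[Resolutions of $V$] \label{con-res}
  A \emph{resolution} of $V$ is the combinatorial type $\beta$ of a tree
  $\Gamma_V$ with outer edges $F$ that can shrink to $V$, and whose vertices
  are all rigid or free and $3$-valent. By \eqref{eq-additive} it has exactly
  one free vertex $V_0$. Let $R_s(V)$ be the set of resolutions in which $V_0$
  lies in direction $\xi_s$ from $W$.

  The rigid vertices of $\beta$ map to $W$ and have no contracted edges, so no
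  two of them are adjacent. Hence each is joined to $V_0$ by an edge, which we
  call \emph{new}. At $V_0$, the new edges point towards $W$, and the
  non-contracted edges from $F$ point away from $W$. All contracted edges in
  $F$ are attached to $V_0$. This leaves three cases.
  \begin{enumerate}
  \item[(i)] If $d_V=0$, then $V_0$ is the only vertex.
  \item[(ii)] If $d_V>0$ and $n_V=1$, the edges at $V_0$ are the contracted
    edge, one other edge $i\in F$, and a new edge of weight $w_i$.
  \item[(iii)] If $n_V=0$, then $V_0$ either joins two edges of $F$ to one new
    edge, or splits one edge of $F$ into two new edges.
  \end{enumerate}
  We set
  \[
    \mu(\beta)=\prod_{V'\text{ rigid in }\beta}H(V')\cdot
      \prod_{e\text{ new}}w_e,
    \qquad
    z(\beta)=\sum_{e\text{ new}}\frac{v_e}{w_e}
      -\sum_{\substack{i\in F\text{ at }V_0\\ w_i>0}}\frac{v_i}{w_i} .
  \]
  So $z(\beta)$ is the rate at which the edges at $V_0$ change
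  $\sum_e\ell_ev_e$ when $V_0$ moves away from $W$ with unit speed.
\end{construction}

Only case (iii) requires work. To treat it, we express the resolutions in all
directions in terms of one set of topological covers.

\begin{construction}[Covers associated to $V$] \label{con-covers}
  Assume that $n_V=0$, and take $S$ and $b$ as in construction \ref{con-push}.
  Consider connected covers $f:X_f\to S$ with a single ramification point,
  which is simple and lies over $b$. We require the boundary circles of $X_f$
  to be labeled by $F$, so that the circle $i$ covers $B_s$ with degree $w_i$
  if the edge $i$ has direction $w_i\,\xi_s$. Let $\calH$ be a set of
  representatives for the finitely many isomorphism classes of such labeled
  covers.

  As $\rho(V)=1$, the Euler characteristic of $X_f$ is $d_V(1-q)-1=2-N_V$. So
  $X_f$ has genus $0$. A simple closed curve $c\subset X_f$ therefore separates
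  the labels into two sets $A$ and $F\setminus A$, and we put $v_c=v_A$. If $c$
  covers a simple closed curve in $S$, we denote the degree by $w_c$.

  After capping off all boundary circles with discs, Riemann's existence
  theorem identifies labeled topological covers with marked algebraic ones. In
  particular, a connected cover of genus $0$ with at least three labeled
  boundary circles has no non-trivial automorphisms.
\end{construction}

\begin{lemma}[Cutting covers] \label{lem-count}
  Let $n_V=0$. For each $s$ there is a map $\beta_s:\calH\to R_s(V)$ whose
  fiber over any $\beta$ has $\mu(\beta)$ elements, and such that
  \[
    z(\beta_s(f))=\sum_{c\subset f^{-1}(\gamma_s)}\frac{v_c}{w_c}
      -\sum_{c\subset f^{-1}(\delta_s)}\frac{v_c}{w_c},
  \]
  where the sums run over connected components.
\end{lemma}

\begin{proof}
  Cut $X_f$ along $f^{-1}(\gamma_s)$. Over the annulus $A_s$, the piece
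  containing the ramification point has Euler characteristic $-1$ and at least
  two boundary circles, so it is a pair of pants. The other pieces over $A_s$
  are unramified cylinders. They are just collars of boundary circles, and we
  discard them, passing their labels on to the adjacent pieces. The rest of $S$
  is again a sphere with $q+1$ holes, and the pieces over it are unramified and
  of genus $0$.

  The dual graph of this decomposition is a tree with outer edges $F$. Weighted
  by the covering degrees of the circles, it is a resolution
  $\beta_s(f)\in R_s(V)$: the pair of pants is $V_0$, and the other pieces give
  rigid vertices by the Riemann-Hurwitz formula. The curves over $\delta_s$ are
  parallel to the boundary circles over $B_s$. So in the displayed difference
  the two terms belonging to each cylinder cancel, and the three terms
  belonging to the pair of pants add up to $z(\beta_s(f))$.

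  Conversely, let $\beta\in R_s(V)$. There are $H(V')$ choices for the piece at
  each rigid vertex $V'$. There is exactly one choice for the pair of pants.
  Indeed, if its circles have degrees $k$, $l$, and $k+l$, then after capping
  off it has the form $y\mapsto\lambda\,y^k(1-y)^l$, and $\lambda$ is
  determined by requiring the critical point $k/(k+l)$ to map to $b$. For each
  new edge $e$ there are $w_e$ ways to glue the two corresponding circles over
  $\gamma_s$. With the collars restored, each of these $\mu(\beta)$ choices
  gives a cover in the fiber over $\beta$, and every cover in the fiber arises
  in this way. No two of them are isomorphic, because an isomorphism fixes the
  labeled dual tree, and the labeled pieces have no non-trivial automorphisms.
\end{proof}

\begin{lemma}[Lifting Dehn twists] \label{lem-twist}
  Let $n_V=0$. There is a homomorphism $\Phi:\Mod(S,b)\to Q_N$ such that
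  \[
    \Phi(T_\gamma)=\sum_{f\in\calH}\;\sum_{c\subset f^{-1}(\gamma)}
      \frac{v_c}{w_c}
  \]
  for every simple closed curve $\gamma$ in the interior of $S\setminus\{b\}$.
\end{lemma}

\begin{proof}
  We construct $\Phi$ with values in $\RR^{\binom N2}$, one coordinate at a
  time. For a pair of ends behind the same edge of $F$ we take $0$. So consider
  a pair of ends behind different edges $i,j\in F$. The corresponding
  coordinate of $v_c$ is $1$ if $c$ separates the circles $i$ and $j$, and $0$
  otherwise.

  Suppose that a homeomorphism $g$ of the annulus $\RR/\ZZ\times[0,1]$ rotates
  both boundary circles. A lift of $g$ to $\RR\times[0,1]$ then translates both
  boundary lines. Let $\tw(g)\in\RR$ be the upper minus the lower translation
  length. This number is independent of the lift, invariant under isotopies
  relative to the boundary, and additive under composition.

  For each $f\in\calH$, collapse each boundary circle of $X_f$ other than $i$
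  and $j$ to a point. As $X_f$ has genus $0$, the result is an annulus. Fix an
  oriented identification of it with $\RR/\ZZ\times[0,1]$ such that $i$ is the
  lower circle, and such that $f$ has constant speed on both circles with
  respect to a fixed metric on $\partial S$.

  Now let $\phi$ be a homeomorphism of $S$ fixing $\partial S\cup\{b\}$
  pointwise. The cover $\phi\circ f$ is isomorphic to a unique $f'\in\calH$, by
  a unique isomorphism. In other words, there is a unique label-preserving
  homeomorphism
  \[
    \phi_f:X_f\to X_{f'}\qquad\text{with}\qquad f'\circ\phi_f=\phi\circ f .
  \]
  It induces a homeomorphism of the standard annulus, which rotates the
  boundary circles because of the constant speed. We define the coordinate of
  $\Phi(\phi)$ to be
  \[
    \sum_{f\in\calH}\tw(\phi_f) .
  \]
  An isotopy of $\phi$ relative to $\partial S\cup\{b\}$ lifts to an isotopy of
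  $\phi_f$ relative to the boundary, so this is well-defined on $\Mod(S,b)$. It
  is a homomorphism since $(\psi\circ\phi)_f=\psi_{f'}\circ\phi_f$, and since
  $f\mapsto f'$ is a permutation of $\calH$.

  To evaluate it on $T_\gamma$, let $k=d_V!$, which is divisible by all $w_c$.
  Near a component $c$ of $f^{-1}(\gamma)$, the map $f$ has the form
  $(\theta,y)\mapsto(w_c\,\theta,y)$. Hence $T_\gamma^k$ lifts to $X_f$ itself,
  with
  \[
    (T_\gamma^k)_f=\prod_{c\subset f^{-1}(\gamma)}T_c^{\,k/w_c} .
  \]
  If $c$ separates $i$ from $j$, it is isotopic to the core of the annulus, and
  $\tw(T_c)=1$. Otherwise $T_c$ fixes an arc from $i$ to $j$, and $\tw(T_c)=0$.
  Summing over $f$ and dividing by $k$ gives the formula.
\end{proof}

\begin{theorem}[The local relation] \label{thm-local}
  Let $V$ be a pinned vertex with $\rho(V)=1$.
  \begin{enumerate}
  \item[(a)] The number $m_V:=\sum_{\beta\in R_s(V)}\mu(\beta)$ does not depend
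    on $s$.
  \item[(b)] The vector
    $Z_V:=\sum_{s=0}^q\sum_{\beta\in R_s(V)}\mu(\beta)\,z(\beta)$ lies in the
    span of the vectors $v_e$ of the contracted edges $e$ at $V$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  We go through the cases of construction \ref{con-res}. In case (i) there is
  one resolution in each direction, so that $m_V=1$ and $Z_V=0$.

  In case (ii) let $k$ be the contracted edge. The resolutions correspond to
  the edges $i\in F\setminus\{k\}$, and their rigid vertices all have the same
  Hurwitz number $H$. We have $\mu(\beta)=H\,w_i$ and
  $z(\beta)=(v_{\{k,i\}}-v_i)/w_i$. Hence $m_V=H\,d_V$, and
  $Z_V=H\,(N_V-3)\,v_k$ by \eqref{eq-split}.

  In case (iii), lemma \ref{lem-count} gives $m_V=|\calH|$. Together with lemma
  \ref{lem-twist} and \eqref{eq-lantern} it also gives
  \[
    Z_V=\sum_{s=0}^q\sum_{f\in\calH}z(\beta_s(f))
       =\sum_{s=0}^q\big(\Phi(T_{\gamma_s})-\Phi(T_{\delta_s})\big)=0 .
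    \qedhere
  \]
\end{proof}

\begin{proof}[Proof of theorem \ref{thm-main}]
  By lemmas \ref{lem-cells} and \ref{lem-dim}, the space
  $\calM_{0,n}(L,\Sigma)$ is a polyhedral complex of pure dimension $D$. It
  remains to verify the condition of lemma \ref{lem-lattice} at each cell
  $\tau$ of codimension $1$.

  Note that $(v_e,0)\in\Lin\tau$ for every contracted edge $e$ of $\tau$: this
  vector is zero if $e$ is an end, and just lengthens $e$ otherwise. Note also
  that the rigid vertices and the free $3$-valent vertices of $\tau$ are
  unchanged in all adjacent maximal cells. This follows from
  \eqref{eq-additive}, as rigid vertices with the same image cannot be
  adjacent. By \eqref{eq-codim} there are two cases.

  \smallskip
  \textbf{Case 1:} There is exactly one pinned cluster $C$ that is not a rigid
  vertex, and all non-rigid vertices have $\rho=1$.

  In an adjacent maximal cell $\sigma$, each $V\in C$ is replaced by a
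  resolution $\beta_V$. The free vertices of these resolutions are connected by
  the contracted edges of $C$, so they form a single free cluster, lying in
  some direction $\xi_s$ from $h(C)$. Conversely, any choice of $s$ and of
  $\beta_V\in R_s(V)$ for all $V\in C$ gives such a cell. The coordinates of
  $\sigma$ are those of $\tau$ together with the position of the new cluster.
  Moving this cluster with unit speed, we find
  \[
    u'_{\sigma/\tau}=\Big(\sum_{V\in C}z(\beta_V),\;\kappa\,\xi_s\Big),
    \qquad
    \mu(\sigma)=\mu(\tau)\prod_{V\in C}\mu(\beta_V) .
  \]
  The number $\kappa$ does not depend on $\sigma$. For $n=0$ it is $|C|/(N-2)$,
  and for $n\ge1$ it is $1$ if $x_1$ is attached to $C$, and $0$ if not. By
  theorem \ref{thm-local} (a) we obtain
  \[
    \sum_{\sigma>\tau}\mu(\sigma)\,u'_{\sigma/\tau}
    =\mu(\tau)\,\Big(\sum_{V\in C}Z_V\prod_{V'\in C\setminus\{V\}}m_{V'}\,,\;\;
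      \kappa\prod_{V\in C}m_V\cdot\sum_{s=0}^q\xi_s\Big) .
  \]
  The second component is zero. By theorem \ref{thm-local} (b), the first is a
  linear combination of vectors $v_e$ of contracted edges. So the sum lies in
  $\Lin\tau$.

  \smallskip
  \textbf{Case 2:} All pinned vertices are rigid, one free vertex $V$ is
  $4$-valent, and the other free vertices are $3$-valent.

  Call the edges at $V$ simply $1,2,3,4$, and let $a_1,\dots,a_4\in\ZZ$ be
  their outgoing slopes along the edge of $L$, so that $\sum_i a_i=0$. The
  adjacent maximal cells $\sigma$ correspond to the three ways of grouping
  these edges in two pairs, separated by a new edge. To move into $\sigma$, let
  the length of the new edge grow with unit speed while its midpoint stays over
  $h(V)$. If $i$ is paired with $j$, the initial point of the edge $i$ then
  moves with velocity
  \[
    \theta_i(\sigma)=\tfrac12(a_i+a_j),
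    \qquad\text{and we have}\qquad
    \sum_{\sigma>\tau}\theta_i(\sigma)=\tfrac12(3a_i-a_i)=a_i .
  \]
  If $a_i\ne0$, we compensate for this by changing the length of the edge $i$.
  If $a_i=0$, we move the edge $i$ and the part of the cluster behind it along,
  and compensate in the non-contracted edges adjacent to that part. The two new
  vertices have opposite velocities, so their contributions to the barycenter
  cancel. The tangent vector of this deformation is therefore
  \[
    y_\sigma=(v_{\{1,j\}},0)+\sum_{i=1}^4\theta_i(\sigma)\,y_i ,
  \]
  where $j$ is the partner of $1$, the vectors $y_i$ do not depend on $\sigma$,
  and $y_i=(-v_i/a_i,0)$ if $a_i\neq0$.

  If the new edge is contracted, its length is a coordinate of $\sigma$. Then
  $y_\sigma$ represents $u'_{\sigma/\tau}$, and $\mu(\sigma)=\mu(\tau)$. If it
  has weight $w>0$, it joins two free clusters that separate with speed $w$.
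  Then $y_\sigma$ represents $w\,u'_{\sigma/\tau}$, and
  $\mu(\sigma)=w\,\mu(\tau)$. In both cases $\mu(\tau)\,y_\sigma$ represents
  $\mu(\sigma)\,u'_{\sigma/\tau}$. Finally, \eqref{eq-split} gives
  $v_{\{1,2\}}+v_{\{1,3\}}+v_{\{1,4\}}=v_1+v_2+v_3+v_4$, and thus
  \[
    \sum_{\sigma>\tau}y_\sigma
    =\sum_{i=1}^4\big((v_i,0)+a_i\,y_i\big)
    =\sum_{i:\,a_i=0}(v_i,0)\;\in\;\Lin\tau . \qedhere
  \]
\end{proof}

\begin{thebibliography}{GMO17}

\bibitem[BBM11]{BBM11}
Beno\^{\i}t Bertrand, Erwan Brugall\'e, and Grigory Mikhalkin, \emph{Tropical
open Hurwitz numbers}, Rend. Semin. Mat. Univ. Padova \textbf{125} (2011),
157--171.

\bibitem[BM15]{BM15}
Arne Buchholz and Hannah Markwig, \emph{Tropical covers of curves and their
moduli spaces}, Commun. Contemp. Math. \textbf{17} (2015), no.~1, 1350045,
arXiv:1303.6478.

\bibitem[CJM10]{CJM10}
Renzo Cavalieri, Paul Johnson, and Hannah Markwig, \emph{Tropical Hurwitz
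numbers}, J. Algebr. Comb. \textbf{32} (2010), no.~2, 241--265.

\bibitem[CMR16]{CMR16}
Renzo Cavalieri, Hannah Markwig, and Dhruv Ranganathan, \emph{Tropicalizing the
space of admissible covers}, Math. Ann. \textbf{364} (2016), 1275--1313,
arXiv:1401.4626.

\bibitem[FM12]{FM12}
Benson Farb and Dan Margalit, \emph{A primer on mapping class groups},
Princeton Mathematical Series, vol.~49, Princeton University Press, 2012.

\bibitem[GKM09]{GKM09}
Andreas Gathmann, Michael Kerber, and Hannah Markwig, \emph{Tropical fans and
the moduli spaces of tropical curves}, Compos. Math. \textbf{145} (2009),
no.~1, 173--195.

\bibitem[GMO17]{GMO17}
Andreas Gathmann, Hannah Markwig, and Dennis Ochse, \emph{Tropical moduli
spaces of stable maps to a curve}, arXiv:1705.08308, 2017.

\bibitem[GO17]{GO17}
Andreas Gathmann and Dennis Ochse, \emph{Moduli spaces of curves in tropical
varieties}, arXiv:1705.07626, 2017.

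\bibitem[Mik05]{Mik05}
Grigory Mikhalkin, \emph{Enumerative tropical algebraic geometry in $\RR^2$},
J. Amer. Math. Soc. \textbf{18} (2005), 313--377.

\bibitem[Och13]{Och13}
Dennis Ochse, \emph{Moduli spaces of rational tropical stable maps into smooth
tropical varieties}, Ph.D. thesis, TU Kaiserslautern, 2013.

\bibitem[Pil07]{Pil07}
Kevin M. Pilgrim, \emph{An algebraic formulation of Thurston's characterization
of rational functions}, arXiv:0708.3385, 2007.

\bibitem[Ram24]{Ram24}
Rohini Ramadas, \emph{Thurston obstructions and tropical geometry},
arXiv:2402.14421, 2024.

\bibitem[Rob25]{Rob25}
Diego A. Robayo Bargans, \emph{Tropical cycles of discrete admissible covers},
arXiv:2501.16074, 2025.

\bibitem[Var26]{Var26}
Alejandro Vargas, \emph{Catalan-many tropical morphisms to trees; Part II: A
space and a count}, arXiv:2609.09109, 2026.

\end{thebibliography}

\end{document}
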